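# An elementary proof that the adiabatic and Higson–Roe sequences are isomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zenobi proved that the K-theory sequence of the adiabatic groupoid of a Galois covering is isomorphic to the analytic surgery sequence of Higson and Roe. His proofs rest on Kasparov's Poincaré duality and on Paschke duality. We give a short proof that uses neither. It also needs no KK-theory, E-theory, crossed products or pseudodifferential calculus. The comparison is induced by one explicit ∗-homomorphism, and it is an isomorphism because the middle terms of both sequences vanish over a coordinate ball.

## 1. Introduction

Let $M$ be a smooth Riemannian $n$-manifold with a proper, free, isometric and cocompact action of a discrete group $\Gamma$. Put $X=M/\Gamma$ and $G=M\times_\Gamma M$. We write $SB=C_0(0,1)\otimes B$ and

$$J=C^*_r(G),\qquad A=C^*_r(G_{ad}^{[0,1)}),\qquad \mathcal C=C^*(M)^\Gamma,\qquad \mathcal D=D^*(M)^\Gamma,\qquad \mathcal Q=\mathcal D/\mathcal C .$$

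The definitions are recalled in §2. The adiabatic sequence is the K-theory sequence of $0\to SJ\to A\to C_r^*(TX)\to0$. The Higson–Roe sequence [HR2] is that of $0\to\mathcal C\to\mathcal D\to\mathcal Q\to0$.

**Theorem** (Zenobi [Z, Theorem 0.1]). *There is a commutative diagram*

$$\begin{array}{ccccccccc}
\cdots\to & K_j(SJ) & \to & K_j(A) & \to & K_j(C^*_r(TX)) & \to & K_{j-1}(SJ) &\to\cdots\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\cdots\to & K_{j+1}(\mathcal C) &\to& K_{j+1}(\mathcal D)&\to&K_{j+1}(\mathcal Q)&\to&K_j(\mathcal C)&\to\cdots
\end{array}$$

*in which all vertical arrows are isomorphisms.*

### Previous proofs

Zenobi gives two proofs.

- The first [Z, §3.1] represents the gauge adiabatic algebra $A\rtimes\mathbb R^*_+$ of Debord and Skandalis [DS] in $\mathcal D$, and applies the Connes–Thom isomorphism in KK-theory.
- The second [Z, §3.2] joins $A$ to $S\mathcal D$ by a zig-zag through two mapping cones and the pseudodifferential algebra of the adiabatic groupoid.

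In both, the essential step is to show that the map on quotients is bijective. This is done by identifying that map, through an E-theoretic description of Paschke duality, with the Poincaré duality isomorphism $K^*(T^*X)\cong KK_*(C(X),\mathbb C)$ of Kasparov and Connes–Skandalis [Ka, CS]. I know of no other proof; later work such as [BR, BPR] refers to [Z].

### What is new

The theorem is Zenobi's. The new contribution is the proof, which has two steps.

1. Sampling the deformation parameter along a geometric progression gives a ∗-homomorphism $\Phi\colon A\to C(S^1,\mathcal D)$. It induces the whole diagram, and the circle supplies the shift of degree (§3).
2. Over a coordinate ball, both middle algebras have zero K-theory (§4). So $\Phi$ is locally an isomorphism without any need to compute it, and the five lemma finishes the proof (§5).

In particular, the duality isomorphism $K^*(T^*X)\cong K_{*+1}(\mathcal Q)$ is a consequence of the argument rather than an input. The stratified analogue and the comparison of $\varrho$-classes are separate theorems of [Z] and are not treated here.

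### What is used

We use basic K-theory of C\*-algebras, as in [HR1, Chapter 4]: exact sequences, homotopy invariance, stability, continuity, Bott periodicity and the external product. We also use that conjugation by an isometry of a unital algebra acts as the identity on its K-theory [HR1, Lemma 4.6.2]. Beyond this and the standard description of the algebras, we quote two classical facts.

**Weyl–von Neumann theorem** ([BDF], [HR1, §3.4]). Let $Y$ be a compact metric space. Call a unital representation of $C(Y)$ on a separable Hilbert space *ample* if no nonzero function acts as a compact operator. If $\rho$ and $\rho'$ are ample, there is a unitary $u$ such that $u\rho'(f)u^*-\rho(f)$ is compact for all $f$.

**Good covers** ([BT, Theorem 5.1]). A closed $n$-manifold has a finite open cover whose nonempty finite intersections are all diffeomorphic to $\mathbb R^n$.

### Credit

Absorbing the deformation parameter into the Hilbert space is the idea of Zenobi's first proof. Block-diagonal sampling of a path appears in the Eilenberg swindles of Qiao–Roe [QR] and Dadarlat–Willett–Wu [DWW], and a related discretization appears in [MT].

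The statements of Lemmas 1, 3 and 4 are known, but we prove them so that no work is hidden. For Lemma 1(a), see [Ro]. Lemma 3 is the index-theoretic form of Bott periodicity [At, ENN, Co]. Lemma 4 is a case of the homotopy invariance of K-homology [BDF, HR1]; our proof combines Arveson's quasicentral approximate units [Ar] with a slow contraction in the style of Yu [Yu]. The induction in §5 is the one used for de Rham cohomology in [BT, §5].

## 2. The algebras and their local pieces

This section unwinds the definitions. All $L^2$-spaces consist of half-densities, $\ell^2=\ell^2(\mathbb Z)$, and $\mathcal K$ denotes compact operators. Functions on $X$ act on $L^2(M)$ through their lifts.

A *cell* is an open set $U\subset X$ diffeomorphic to $\mathbb R^n$. We fix an identification $U=\mathbb R^n$. The covering is trivial over $U$, so an operator on $L^2(U)$ gives a $\Gamma$-invariant operator of the same norm on $L^2(M)$: copy it to every sheet over $U$ and extend by zero. We use this embedding silently, also after tensoring with $\ell^2$.

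### The adiabatic algebra

The following description is standard; see [Co, II.5] and [DL]. The algebra $J$ is the norm closure of the operators on $L^2(M)$ with smooth $\Gamma$-invariant kernels whose support is compact modulo $\Gamma$. The groupoid

$$G_{ad}^{[0,1)}=TX\times\{0\}\ \sqcup\ G\times(0,1)$$

is covered by $G\times(0,1)$ and by one chart $\mathbb R^n\times\mathbb R^n\times[0,1)$ for each cell. In this chart, $(x,v,t)$ is the arrow $(x,x-tv,t)$ if $t>0$, and the tangent vector $v$ at $x$ if $t=0$.

An element $a\in A$ restricts to $a_t\in J$ for $t>0$, and to $a_0\in C^*_r(TX)=C_0(T^*X)$. The norm in the regular representations is lower semicontinuous in the base point, so $\|a\|=\sup_{t>0}\|a_t\|$. We identify $a$ with the family $(a_t)_{t>0}$.

A function $k\in C_c^\infty(\mathbb R^{2n}\times[0,1))$ in the chart of $U$ gives the family of compact operators on $L^2(U)$

$$(\operatorname{Op}(k)_t\,\xi)(x)=\int k(x,v,t)\,\xi(x-tv)\,dv,\qquad \|\operatorname{Op}(k)_t\|\le\int\sup_x|k(x,v,t)|\,dv. \tag{1}$$

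Let $A_U\subset A$ be the closure of these families. It is the adiabatic algebra of the pair groupoid $U\times U$, with extension

$$0\to S\mathcal K(L^2(U))\to A_U\to C_0(T^*U)\to0. \tag{2}$$

By a partition of unity, $SJ$ and the algebras $A_U$ span a dense subspace of $A$.

### The Roe algebras

As in [Z], these act on $L^2(M)\otimes\ell^2$. Consider $\Gamma$-invariant operators $T$ of finite propagation. By cocompactness, finite propagation means that the support of $T$ in $M\times M$ is compact modulo $\Gamma$.

- $\mathcal D$ is the closure of those $T$ for which $[T,\varphi]$ is compact for all $\varphi\in C_0(M)$.
- $\mathcal C$ is the closure of those $T$ for which $\varphi T$ and $T\varphi$ are compact for all $\varphi\in C_0(M)$.

Let $Y$ be a closed ball centred at $0$ in a cell $U=\mathbb R^n$. Let $\mathcal D_Y$ be the algebra of operators on $L^2(Y)\otimes\ell^2$ that commute with $C(Y)$ modulo compacts. It suffices to test this on the coordinates $x_1,\dots,x_n$. A compact subset of $M$ meets only finitely many lifts of $Y$, so $\mathcal D_Y\subset\mathcal D$. Put

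$$\mathcal D_U=\overline{\textstyle\bigcup_Y\mathcal D_Y}\subset\mathcal D .$$

For an arbitrary open set $U\subset X$, let $\mathcal Q_U$ be the closed span of $C_0(U)\mathcal Q$.

**Lemma 1.**

(a) $\mathcal C=J\otimes\mathcal K(\ell^2)$.

(b) *Each $\mathcal Q_U$ is an ideal of $\mathcal Q$. Moreover $\mathcal Q_{U\cup V}=\mathcal Q_U+\mathcal Q_V$ and $\mathcal Q_{U\cap V}=\mathcal Q_U\cap\mathcal Q_V$.*

(c) *For a cell $U$, the quotient map $\mathcal D\to\mathcal Q$ restricts to an exact sequence*

$$0\to\mathcal K(L^2(U)\otimes\ell^2)\to\mathcal D_U\to\mathcal Q_U\to0. \tag{3}$$

*Proof.* (a) The inclusion $\supset$ is clear. Choose $c\in C_c(M)$ whose translates sum to $1$. If $T\in\mathcal C$ has finite propagation, then $T=\sum_\gamma\gamma(cT)\gamma^{-1}$. Here $cT$ is compact and supported in $W\times W$ for some relatively compact open set $W$. The translates of $W$ have bounded overlap, so $P\mapsto\sum_\gamma\gamma P\gamma^{-1}$ is norm continuous on operators supported in $W\times W$. Now approximate $cT$ by finite matrices of kernels in $C_c^\infty(W\times W)$.

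(b) For $f\in C(X)$, $T\in\mathcal D$ of finite propagation and $\varphi\in C_0(M)$, the operator $\varphi[f,T]=[\varphi f,T]-[\varphi,T]f$ is compact. Taking adjoints, so is $[f,T]\varphi$. Hence $C(X)$ is central in $\mathcal Q$, and $\mathcal Q_U$ is an ideal. The identities follow from $C_0(U\cup V)=C_0(U)+C_0(V)$ and $C_0(U\cap V)=C_0(U)C_0(V)$, since the intersection of two closed ideals is their product.

(c) Compact operators on $L^2(Y)\otimes\ell^2$ lie in $\mathcal D_U\cap\mathcal C$. Conversely, $T\in\mathcal D_U\cap\mathcal C$ is a norm limit of operators $fT$ with $f\in C_c(U)$, and these are compact on $L^2(U)\otimes\ell^2$. This identifies the kernel.

The same approximation shows that the image of $\mathcal D_U$ lies in $\mathcal Q_U$. By centrality, $\mathcal Q_U$ is the closed span of the classes of the operators $fTf$, with $f\in C_c(U)$ and $T\in\mathcal D$ of finite propagation. Write the lift of $f$ as $\sum_\gamma f_\gamma$, with one term on each sheet. Then

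$$fTf=\sum_\gamma f_\gamma Tf_\gamma+\sum_{\gamma\ne\delta}f_\gamma[T,f_\delta].$$

The first sum lies in $\mathcal D_U$. The second has compact terms and is locally finite by finite propagation, so it lies in $\mathcal C$. ∎

## 3. The comparison map

For a C\*-algebra $E$ put $\Lambda E=\{b\in C([0,1],E):b(0)=b(1)\}$. The inclusions of $SE$ and of the constant loops give

$$K_j(\Lambda E)=K_j(SE)\oplus K_j(E).$$

Projecting to the first summand, a ∗-homomorphism $\psi\colon B\to\Lambda E$ induces maps

$$\psi_!\colon K_j(B)\to K_j(SE)=K_{j+1}(E).$$

Call $\psi$ an *equivalence* if these maps are bijective.

Suppose that $\psi$ maps an ideal $B'\subset B$ into $\Lambda E'$, for an ideal $E'\subset E$. The functors $S$ and $\Lambda$ are exact, and the two inclusions above are natural. So the three maps

$$B'\to\Lambda E',\qquad B\to\Lambda E,\qquad B/B'\to\Lambda(E/E')$$

induce a morphism of long exact sequences, including the boundary maps. By the five lemma, **if two of them are equivalences, so is the third**. We call this *two-out-of-three*.

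For $a\in A$ put

$$a[s]=a_{e^{-s}}\quad(s>0),\qquad a[s]=0\quad(s\le0).$$

The unitary group of $\ell^2$ is norm connected. Choose a norm continuous path of unitaries $w_\theta$ on $\ell^2$ from $w_0=1$ to the shift $w_1\colon\delta_m\mapsto\delta_{m+1}$. On $L^2(M)\otimes\ell^2$ define

$$\boxed{\ \Phi(a)(\theta)=w_\theta\Big(\bigoplus_{m\in\mathbb Z}a[m+\theta]\Big)w_\theta^*,\qquad0\le\theta\le1.\ }$$

**Lemma 2.**

(a) *$\Phi$ is a $C(X)$-linear ∗-homomorphism $A\to\Lambda\mathcal D$. It maps $SJ$ into $\Lambda\mathcal C$, and $A_U$ into $\Lambda\mathcal D_U$ for every cell $U$.*

(b) *For $B=J$ and for $B=\mathcal K(L^2(U))$, it restricts to an equivalence $SB\to\Lambda(B\otimes\mathcal K(\ell^2))$.*

*Proof.* (a) For fixed $\theta$ the formula defines a $C(X)$-linear ∗-homomorphism. The choice of $w_1$ gives $\Phi(a)(1)=\Phi(a)(0)$. Moreover $\Phi(a)$ is continuous in $\theta$ whenever $a[\cdot]$ is uniformly continuous. By density it suffices to treat two cases.

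If $a\in SB$, with $B$ as in (b), then $a[\cdot]\in C_0(\mathbb R,B)$. Hence $\Phi(a)\in\Lambda(B\otimes\mathcal K(\ell^2))$. For $B=J$ this algebra is $\Lambda\mathcal C$, by Lemma 1(a).

If $a=\operatorname{Op}(k)\in A_U$, then $a_t$ has kernel $t^{-n}k(x,(x-y)/t,t)$. This is supported in $Y\times Y$ for a ball $Y$ independent of $t$, and

$$t\frac{d}{dt}a_t=\operatorname{Op}\big((t\partial_t-v\cdot\partial_v-n)k\big)_t,\qquad [x_i,a_t]=t\operatorname{Op}(v_ik)_t .$$

By (1), the first identity shows that $a[\cdot]$ is Lipschitz. The second shows that $[x_i,\bigoplus_m a[m+\theta]]$ is a direct sum of compact operators whose norms tend to $0$, so it is compact. Since $w_\theta$ commutes with $x_i$, we get $\Phi(a)\in\Lambda\mathcal D_Y$.

(b) In the variable $s$ we have $SB=C_0((0,\infty),B)$. The inclusion of $C_0((0,1),B)$ in this algebra is a homotopy equivalence. On that subalgebra,

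$$\Phi(a)(\theta)=a[\theta]\otimes w_\theta\,p\,w_\theta^*,$$

where $p$ is the projection onto $\mathbb C\delta_0$. Replace $w_\theta$ by $w_{r\theta}$ for $0\le r\le1$. The values are still loops because $a[0]=a[1]=0$. This is a homotopy to the map $a\mapsto a[\cdot]\otimes p$ into $S(B\otimes\mathcal K(\ell^2))$, which is an equivalence by stability. ∎

## 4. Over a cell, both middle terms vanish

**Lemma 3.** *$K_*(A_U)=0$ for every cell $U$.*

*Proof.* If $n=0$, then $A_U=C_0[0,1)$ is contractible, so let $n\ge1$. Define $\mathcal T_n$ like $A_U$, but with $k\in C_c^\infty(\mathbb R^{2n}\times[0,1])$. Evaluation at $0$ and at $1$ gives extensions

$$0\to C_0((0,1],\mathcal K)\to\mathcal T_n\to C_0(\mathbb R^{2n})\to0,\qquad 0\to A_U\to\mathcal T_n\xrightarrow{\ \mathrm{ev}_1\ }\mathcal K\to0 .$$

By the first and Bott periodicity, $K_0(\mathcal T_n)=\mathbb Z$ and $K_1(\mathcal T_n)=0$. By the second, it now suffices to find a class in $K_0(\mathcal T_n)$ that $\mathrm{ev}_1$ sends to $1\in K_0(\mathcal K)=\mathbb Z$. Taking tensor products at each $t$ defines a ∗-homomorphism $\mathcal T_1^{\otimes n}\to\mathcal T_n$ compatible with $\mathrm{ev}_1$. By the external product, we may therefore assume $n=1$.

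Let $\mathcal M$ be the C\*-algebra of bounded families $(P_t)_{0<t\le1}$ of operators on $L^2(\mathbb R)$ that multiply $\mathcal T_1$ into itself on both sides. Fix a smooth real function $h$ on $\mathbb R$ that equals $\pm1$ near $\pm\infty$. For $g\in L^1(\mathbb R)$ put

$$((R_g)_t\,\xi)(x)=\int g(v)\,\xi(x-tv)\,dv .$$

For $g\in C_c^\infty(\mathbb R)$ we have

$$\begin{aligned}
h\operatorname{Op}(k)&=\operatorname{Op}(h(x)k), & R_g\operatorname{Op}(k)&=\operatorname{Op}\Big(\int g(u)\,k(x-tu,v-u,t)\,du\Big),\\
(h^2-1)R_g&=\operatorname{Op}\big((h(x)^2-1)g(v)\big), & [h,R_g]&=\operatorname{Op}\big((h(x)-h(x-tv))g(v)\big).
\end{aligned}$$

All four functions on the right are smooth and compactly supported. Taking adjoints and using $\|R_g\|\le\|g\|_1$, we obtain, for every $g\in L^1(\mathbb R)$,

$$h,\ R_g\in\mathcal M,\qquad (h^2-1)R_g\in\mathcal T_1,\qquad[h,R_g]\in\mathcal T_1 .$$

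Take $g(v)=e^{-v}1_{v>0}$. Then $R=R_g=(1+t\partial_x)^{-1}$, so $R+R^*=2RR^*=2R^*R$. Put

$$F=(t\partial_x+h)R=1+(h-1)R\in\mathcal M .$$

Modulo $\mathcal T_1$,

$$F^*F\equiv FF^*\equiv1+\big(2(h-1)+(h-1)^2\big)RR^*=1+(h^2-1)RR^*\equiv1 .$$

Thus $F$ is unitary in $\mathcal M/\mathcal T_1$ and has an index class $\partial[F]\in K_0(\mathcal T_1)$. By naturality, $\mathrm{ev}_1$ sends this class to the Fredholm index of $F_1$. This is the index of $\partial_x+h\colon H^1(\mathbb R)\to L^2(\mathbb R)$.

The kernel of this operator is spanned by $\exp(-\int_0^xh)$. The solutions of the adjoint equation are the multiples of $\exp(\int_0^xh)$, which is not in $L^2$. So the index is $1$. ∎

**Lemma 4.** *$K_*(\mathcal D_U)=0$ for every cell $U$.*

*Proof.* By continuity of K-theory it suffices to treat $\mathcal D_Y$ for a closed ball $Y$. For a representation $\rho$ of $C(Y)$, let $\mathfrak D(\rho)$ be its commutant modulo compacts. Choose a sequence $(y_l)$ in $Y$ that visits every nonempty open subset infinitely often. On a Hilbert space $H$ with orthonormal basis $(\varepsilon_l)$ put

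$$\rho(f)\varepsilon_l=f(y_l)\varepsilon_l .$$

This representation is ample, so $\mathcal D_Y\cong\mathfrak D(\rho)$ by the Weyl–von Neumann theorem.

Let $z\in K_j(\mathfrak D(\rho))$. It comes from a separable C\*-subalgebra $B$. There are diagonal finite-rank operators $0\le e_m\le1$, for $m\ge0$, such that

$$e_0=0,\qquad e_m\to1\text{ strongly},\qquad\|[e_m,T]\|\to0\ \ (T\in B),\qquad\|e_{m+1}-e_m\|\to0. \tag{4}$$

Indeed, let $p_m$ be the projection onto the first $m$ basis vectors. For every $T$, the commutators $[p_m,T]$ tend to $0$ weakly in the Banach space $\mathcal K(H)$. Apply the Hahn–Banach theorem to the first $m$ terms of a dense sequence in $B$. This gives convex combinations $e_m$ of $p_m,p_{m+1},\dots$ with the two middle properties. For the other two, put $0$ in front and subdivide the segments between consecutive terms.

Write $e_m\varepsilon_l=e_{m,l}\varepsilon_l$. We contract the ball slowly, by setting

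$$\rho_m(f)\varepsilon_l=f\big((1-e_{m,l})\,y_l\big)\varepsilon_l,\qquad\rho'=\bigoplus_{m\ge0}\rho_m .$$

Then $\rho_0=\rho$, so $\rho'$ is ample. Also $\rho_m(x_i)=(1-e_m)\rho(x_i)$. For $T\in B$, the operators

$$\begin{aligned}[T,\rho_m(x_i)]&=(1-e_m)[T,\rho(x_i)]-[T,e_m]\rho(x_i),\\ \rho_{m+1}(x_i)-\rho_m(x_i)&=(e_m-e_{m+1})\rho(x_i)\end{aligned}$$

are compact, and their norms tend to $0$ by (4). Therefore $\mathfrak D(\rho')$ contains both $\psi(T)=T\oplus T\oplus\cdots$ and the unilateral shift $V$ of the summands.

Let $\iota\colon\mathfrak D(\rho)\to\mathfrak D(\rho')$ be the map $T\mapsto T\oplus0\oplus0\oplus\cdots$. On $B$ we have the orthogonal sum

$$\psi=\iota+V\psi(\cdot)V^* .$$

So $\psi_*=\iota_*+\psi_*$ on $K_j(B)$, and hence $\iota_*z=0$.

Finally, let $u$ be a unitary intertwining $\rho'$ with $\rho$ modulo compacts. Then $u\,\iota(\cdot)\,u^*$ is conjugation by the restriction of $u$ to the first summand, which is an isometry in $\mathfrak D(\rho)$. Therefore $z=(\operatorname{Ad}u)_*\iota_*z=0$. ∎

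## 5. Proof of the theorem

By Lemma 2(a), $\Phi$ induces a commutative diagram of the required form. By Lemma 2(b), the map $SJ\to\Lambda\mathcal C$ is an equivalence. By two-out-of-three, it remains to prove that the quotient map

$$\bar\Phi\colon C_0(T^*X)\to\Lambda\mathcal Q$$

is an equivalence. Since $\bar\Phi$ is $C(X)$-linear, it restricts to a map $C_0(T^*U)\to\Lambda\mathcal Q_U$ for every open $U\subset X$. Let $P(U)$ be the statement that this restriction is an equivalence. The statement $P(\emptyset)$ is trivial.

**Step 1: $P(U)$ holds for every cell.** By Lemma 2, $\Phi$ maps the extension (2) to $\Lambda$ of the extension (3), and it is an equivalence on the ideals. It is an equivalence on the middle terms, because these have zero K-theory by Lemmas 3 and 4. Two-out-of-three gives $P(U)$.

**Step 2: $P(U)$, $P(V)$ and $P(U\cap V)$ imply $P(U\cup V)$.** By two-out-of-three, the map

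$$C_0(T^*V)/C_0(T^*(U\cap V))\to\Lambda(\mathcal Q_V/\mathcal Q_{U\cap V})$$

is an equivalence. By Lemma 1(b), the inclusions identify it with

$$C_0(T^*(U\cup V))/C_0(T^*U)\to\Lambda(\mathcal Q_{U\cup V}/\mathcal Q_U).$$

Now $P(U)$ and two-out-of-three give $P(U\cup V)$.

**Step 3: induction.** Let $U_1,\dots,U_r$ be open sets whose nonempty finite intersections are all cells. Then $P(U_1\cup\dots\cup U_r)$ follows from Steps 1 and 2 by induction on $r$, because $(U_1\cup\dots\cup U_{r-1})\cap U_r$ is the union of the $r-1$ sets $U_i\cap U_r$, which satisfy the same hypothesis. Applying this to a finite good cover gives $P(X)$. Since $\mathcal Q_X=\mathcal Q$, the theorem is proved. ∎

## References

[Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.

[At] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. 19 (1968), 113–140.

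[BDF] L. G. Brown, R. G. Douglas and P. A. Fillmore, *Extensions of C\*-algebras and K-homology*, Ann. of Math. 105 (1977), 265–324.

[BPR] B. Botvinnik, P. Piazza and J. Rosenberg, *Classification of spin$^c$ manifolds with generalized positive scalar curvature*, arXiv:2507.02090.

[BR] M.-T. Benameur and I. Roy, *The Higson–Roe sequence for étale groupoids. II. The universal sequence for equivariant families*, J. Noncommut. Geom. 15 (2021), 1–39.

[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[CS] A. Connes and G. Skandalis, *The longitudinal index theorem for foliations*, Publ. Res. Inst. Math. Sci. 20 (1984), 1139–1183.

[DL] C. Debord and J.-M. Lescure, *Index theory and groupoids*, in Geometric and Topological Methods for Quantum Field Theory, Cambridge Univ. Press, 2010, 86–158.

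[DS] C. Debord and G. Skandalis, *Adiabatic groupoid, crossed product by $\mathbb R_+^*$ and pseudodifferential calculus*, Adv. Math. 257 (2014), 66–91.

[DWW] M. Dadarlat, R. Willett and J. Wu, *Localization C\*-algebras and K-theoretic duality*, arXiv:1609.06690.

[ENN] G. A. Elliott, T. Natsume and R. Nest, *The Heisenberg group and K-theory*, K-Theory 7 (1993), 409–428.

[HR1] N. Higson and J. Roe, *Analytic K-Homology*, Oxford Univ. Press, 2000.

[HR2] N. Higson and J. Roe, *Mapping surgery to analysis III: Exact sequences*, K-Theory 33 (2005), 325–346.

[Ka] G. G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.

[MT] V. Manuilov and K. Thomsen, *Extensions of C\*-algebras and translation invariant asymptotic homomorphisms*, arXiv:math/0310492.

[QR] Y. Qiao and J. Roe, *On the localization algebra of Guoliang Yu*, Forum Math. 22 (2010), 657–665.

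[Ro] J. Roe, *Comparing analytic assembly maps*, Q. J. Math. 53 (2002), 241–248.

[Yu] G. Yu, *Localization algebras and the coarse Baum–Connes conjecture*, K-Theory 11 (1997), 307–318.

[Z] V. F. Zenobi, *The adiabatic groupoid and the Higson–Roe exact sequence*, J. Noncommut. Geom. 15 (2021), 797–827; arXiv:1901.05081. Numbering follows the arXiv version.
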